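\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\gl}[2]{\mathbin{{}_{#1}{\circ}_{#2}}}
\newcommand{\sgl}[2]{\mathbin{{}_{#1}{*}_{#2}}}

\title{Higher Hochschild cochains and derivations of a free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

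\begin{document}

\begin{abstract}
We give a short proof of Yeung's theorem that, over any field, the cyclic invariants and the cyclic coinvariants of higher Hochschild cochains are dg Lie algebras and the norm map respects the brackets. We write cochains as derivations of a completed free algebra. All three assertions then come from one identity, which expresses the commutator of two invariant derivations as a norm. The same identity gives the Lie structures on the limit and the colimit of a ribbon dioperad.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be an associative algebra, of any dimension, over a field $\bK$ of any characteristic. For $p \geq 1$, its higher Hochschild cochains form the complex
\begin{equation*}
C_H^{(p)}(A) \, = \, \prod_{n_1,\ldots,n_p \geq 0} \Hom_{\bK}(A[1]^{\otimes n_1} \otimes \ldots \otimes A[1]^{\otimes n_p}, A^{\otimes p}).
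\end{equation*}
It computes the Hochschild cohomology of $A^{\otimes p}$ with coefficients in itself, the left action being twisted by a rotation. The cyclic group $C_p$ permutes the $p$ groups of inputs together with the $p$ outputs. The following theorem of Yeung underlies the definition of pre-Calabi-Yau structures ({\it cf.} \cite{Yeu18, KTV}).

\begin{thm}[\cite{Yeu22}] \label{main}
Give $C_H^{(p)}(A)$ weight $p$. Then the complexes
\begin{equation*}
\bigoplus_{p \geq 1} C_H^{(p)}(A)^{C_p}[1] \qquad \text{and} \qquad \bigoplus_{p \geq 1} C_H^{(p)}(A)_{C_p}[1]
\end{equation*}
are weight graded dg Lie algebras, with brackets of weight $-1$. The norm map $\Nm = \sum_{\rho \in C_p} \rho$ from the second to the first is a map of dg Lie algebras.
\end{thm}

The proof in \cite{Yeu22} develops ribbon dioperads as operads over a regular pattern. It constructs binary and ternary operations on the limit of such a dioperad, and again on its colimit. The two Jacobi identities come from relations among these operations, the statement on the norm from a double count, and the signs from a Hadamard twist.

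Our proof needs none of these constructions, and never expands a triple bracket. We write cochains as noncommutative series and identify the series with derivations. Derivations form a Lie algebra and act on cyclic words, which are the coinvariants. Two derivations $F,G$ can be paired to give a cyclic word $\langle F,G \rangle$. If $F$ and $G$ are invariant under rotation, then
\begin{equation} \label{key}
[F,G] \, = \, N \langle F,G \rangle,
\end{equation}
where $N$ is the sum over rotations. The reason is that the last letter of a rotation of $\langle F,G \rangle$ comes either from $G$ or from $F$, and these two cases give the two halves of the commutator. Both Lie structures and their compatibility follow formally from \eqref{key}, and the differential is the bracket with the multiplication of $A$. We also see that the bracket of two invariants is always a norm.

The ingredients have a history. The description of cyclic words by symplectic derivations is due to Kontsevich \cite{Kon93}, and was developed in \cite{Gin01, BL02}. For the use of continuous derivations in Hochschild theory, see {\it e.g.} \cite{HL07}. The closest precedent for \eqref{key} is in Kawazumi--Kuno \cite[\S 2.2]{KK10}, where it appears for norms in finitely many variables over $\mathbb{Q}$. That an equivariant map from a module to a Lie algebra yields the Leibniz identity was observed by Loday and Pirashvili \cite{LP98}. The point here is that \eqref{key} uses only invariance, so that it holds in every characteristic and every dimension, and that it suffices for the whole theorem.

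Other proofs treat parts of Theorem \ref{main} or its analogues. Boucrot \cite[\S 4]{Bou23} handles the invariants, in characteristic different from $2$ and $3$, by a comparison with the Gerstenhaber bracket of $A \oplus A^*$. Kushnirsky and Larsen \cite{KL05} prove the Jacobi identity for cyclic words in any characteristic by cancelling six multiple sums. Kaufmann, Ward and Z\'u\~niga \cite{KWZ} make a similar computation for anticyclic operads; see also \cite{War14, LV22} in characteristic zero.

Sections \ref{Lie_sec} and \ref{Hoch_sec} contain the proof of Theorem \ref{main}, which quotes no result from these papers. Remark \ref{Ainf_rem} extends it to $A_\infty$-categories and to all shifts. Section \ref{diop_sec} is not needed for Theorem \ref{main}. It shows that \eqref{key} also gives the Lie structures and the norm map of \cite{Yeu22} for an arbitrary ribbon dioperad. We do not discuss the auxiliary ternary (``pseudo-pre-Lie'') operations of \cite{Yeu22}, for which we have no use.

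\vspace{0.2cm}

\textbf{Conventions and notations.}
Gradings are homological, with $V[1]_n = V_{n-1}$, and products are taken degreewise. The Koszul sign rule is in force, and $\tau$ is the symmetry $u \otimes v \mapsto (-1)^{|u||v|} v \otimes u$. As in \cite{Yeu22}, a Lie bracket is a graded antisymmetric operation satisfying the graded Jacobi identity. We keep the sign of a differential when shifting; changing it would affect nothing.

\section{Lie algebra structure} \label{Lie_sec}

We begin with the formal part of the argument.

\begin{lem} \label{formal}
Let $\frg$ be a graded Lie algebra, $K$ a graded $\frg$-module, and $I \subset \frg$ a graded subspace. Suppose that $N : K \to I$ and $\langle -,- \rangle : \frg \otimes \frg \to K$ are linear maps of degree $0$ such that
\begin{enumerate}[\rm (a)]
\item $\langle F,G \rangle = -(-1)^{|F||G|} \langle G,F \rangle$ for $F,G \in \frg$;
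\item $F \cdot a = \langle F, Na \rangle$ for $F \in \frg$ and $a \in K$;
\item $[F,G] = N \langle F,G \rangle$ for $F,G \in I$.
\end{enumerate}
Then $I$ is a Lie subalgebra, $[a,b] := Na \cdot b$ is a Lie bracket on $K$, and $N$ is a map of Lie algebras.
\end{lem}

\begin{proof}
By (c), $I$ is a subalgebra. By (b), we have $[a,b] = \langle Na, Nb \rangle$. This is antisymmetric by (a), and $N[a,b] = [Na,Nb]$ by (c). Since $K$ is a module,
\begin{equation*}
[[a,b],e] \, = \, [Na,Nb] \cdot e \, = \, [a,[b,e]] - (-1)^{|a||b|}[b,[a,e]]. \qedhere
\end{equation*}
\end{proof}

Fix an integer $c$ and graded letters $x^i, \xi_i$ with $|x^i| + |\xi_i| = -c$, where $i$ runs over an arbitrary set.

\begin{defn}
The \emph{weight} of a word is the number of $\xi$'s in it. Its \emph{shape} is obtained by erasing the subscripts of the $\xi$'s. A \emph{series} is a formal linear combination of words containing only finitely many words of each shape. Let $T_p$ be the span of the series of weight $p$ that are homogeneous in degree. Put $T = \bigoplus_{p \geq 0} T_p$ and $T_+ = \bigoplus_{p \geq 1} T_p$.
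\end{defn}

We give $T_p$ the topology induced from the product, over all shapes, of discrete spaces. Thus a family tends to zero when each shape occurs in only finitely many of its members; for example, $x^i \to 0$. Words span a dense subspace. A shape has finitely many factorizations, so concatenation is continuous and makes $T$ an algebra.

Define the rotation $t$ of $T_+$ by $t(uz) = (-1)^{|u||z|} zu$, for a word $u$ and a letter $z$. On words of length $n$ we have $t^n = 1$, and we put $N = 1 + t + \ldots + t^{n-1}$. Let
\begin{equation*}
I \, = \, \ker(1-t), \qquad K \, = \, \coker(1-t),
\end{equation*}
both graded as $T_+[c]$, so that $N$ induces a map $K \to I$. We write $\equiv$ for equality in $K$. Since $t$ permutes the shapes in finite orbits, $(1-t)T_p$ is closed, and congruences may be checked word by word.

Let $\frg$ be the Lie algebra spanned by the continuous derivations of $T$ that are homogeneous in degree and weight and do not lower the weight. Consider
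\begin{equation*}
\omega \, = \, \sum_i \bigl( x^i \otimes \xi_i - (-1)^{|x^i||\xi_i|} \, \xi_i \otimes x^i \bigr), \qquad \tau \omega = -\omega.
\end{equation*}
For $F \in \frg$, multiplying the two tensor factors of $(F \otimes 1)\omega$ gives
\begin{equation*}
\widehat{F} \, = \, \sum_i \bigl( F(x^i)\, \xi_i - (-1)^{|x^i||\xi_i|} F(\xi_i)\, x^i \bigr).
\end{equation*}

\begin{lem} \label{hat}
The map $F \mapsto \widehat{F}$ is an isomorphism $\frg \cong T_+[c]$. Under it, $T_p$ corresponds to the derivations that raise the weight by $p-1$.
\end{lem}

\begin{proof}
The sum converges because $x^i \to 0$ and $F(x^i) \to 0$. It determines $F$ on letters, and hence everywhere. Conversely, sorting a homogeneous element of $T_p$ by last letters prescribes values $F(x^i) \in T_{p-1}$ and $F(\xi_i) \in T_p$, with $F(x^i) \to 0$. Extend $F$ to words by the Leibniz rule, and fix a shape $S$. If $S$ occurs in $uF(z)v$, then the shapes of $u$ and $v$ are subwords of $S$. Moreover, $z$ is either a $\xi$ or one of the finitely many $x^i$ for which a subword of $S$ occurs in $F(x^i)$. This leaves finitely many shapes for $uzv$, so $F$ extends continuously to $T$.
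\end{proof}

We use this lemma to regard $I$ as a subspace of $\frg$. Let $F_k$ be the operator that applies $F$ to the $k$-th letter of a word, with the Koszul sign. It is continuous by the proof above. Write $F = F' + F''$ on $T_+$, where $F''$ acts on the last letter and $F'$ on all the others. Directly from the definition of $\widehat{F}$, we have
\begin{equation} \label{commutator}
\widehat{[F,G]} \, = \, F' \widehat{G} - (-1)^{|F||G|} \, G' \widehat{F}.
\end{equation}

\begin{defn}
For $F,G \in \frg$, put $P(F,G) = (1 \otimes F)(G \otimes 1)\omega$. Multiplying its two tensor factors gives the series $F''\widehat{G}$. Let $\langle F,G \rangle$ be the class of this series in $K$.
\end{defn}

\begin{prop} \label{identities}
The action of $\frg$ on $T_+$ descends to $K$, and conditions {\rm (a), (b), (c)} of Lemma \ref{formal} hold.
\end{prop}

\begin{proof}
(a) Since $\tau\omega = -\omega$, we have
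\begin{equation} \label{swap}
\tau P(F,G) \, = \, -(F \otimes 1)(1 \otimes G)\omega \, = \, -(-1)^{|F||G|} P(G,F).
\end{equation}
This gives (a), because $uv \equiv (-1)^{|u||v|} vu$.

For (b) and (c), note that applying $F$ to a given letter commutes with rotating the word, signs included, provided that the image of that letter is moved as one block. This is the naturality of $\tau$.

(b) Let $w$ be a word of length $n$. Its $k$-th letter is the last letter of $t^{n-k}w$, so $F_k w \equiv F'' t^{n-k} w$. Summing over $k$ gives $Fw \equiv F'' N w$. As $N(1-t) = 0$, the action descends to $K$ and satisfies (b).

(c) For words $u,v$, let $R(u \otimes v)$ be the sum of those terms of $N(uv)$ whose last letter comes from $u$. The remaining terms add up to $R\tau(u \otimes v)$. By \eqref{swap},
\begin{equation*}
N \langle F,G \rangle \, = \, RP(F,G) - (-1)^{|F||G|} RP(G,F).
\end{equation*}
A word $w = z_1 \cdots z_n$ of $\widehat{G}$ contributes $\pm z_1 \cdots z_{n-1} \otimes F(z_n)$ to $P(F,G)$. For $1 \leq k \leq n-1$, the rotation of this term that ends in $z_{n-k}$ is
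\begin{equation*}
\pm \, z_{n-k+1} \cdots z_{n-1} F(z_n) \, z_1 \cdots z_{n-k} \, = \, F_k t^k w.
\end{equation*}
Hence the part $\widehat{G}_n$ of length $n$ contributes $\sum_{k=1}^{n-1} F_k t^k \widehat{G}_n$ to $RP(F,G)$. Since $t\widehat{G}_n = \widehat{G}_n$, we get $RP(F,G) = F'\widehat{G}$. In the same way $RP(G,F) = G'\widehat{F}$, and (c) follows from \eqref{commutator}.
\end{proof}

\section{Higher Hochschild cochains} \label{Hoch_sec}

It remains to translate. Choose a basis $(e_i)$ of $A$, and take $|x^i| = -1$, $|\xi_i| = 0$, $c = 1$. For $b \in A$, define $\xi(b)$ linearly by $\xi(e_i) = \xi_i$. For a string $\alpha$ of indices, let $x^{\alpha}$ and $e_{\alpha}$ be the corresponding word and tensor. We identify a cochain $\phi$ with the series in which the coefficient of
\begin{equation*}
x^{\alpha_1} \xi_{j_1} \, x^{\alpha_2} \xi_{j_2} \cdots x^{\alpha_p} \xi_{j_p}
\end{equation*}
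is that of $e_{j_1} \otimes \ldots \otimes e_{j_p}$ in $\phi(e_{\alpha_1}, \ldots, e_{\alpha_p})$. The finiteness condition on series says exactly that $\phi$ takes values in the algebraic tensor product. Thus $C_H^{(p)}(A) \subset T_p$ consists of the series whose words all end in a $\xi$. A generator $\rho$ of $C_p$ moves the last block $x^{\alpha_p}\xi_{j_p}$ to the front, with the Koszul sign. Let $\pi : T_p \to C_H^{(p)}(A)$ discard the words that end in an $x$.

\begin{lem} \label{dictionary}
The projection $\pi$ and the inclusion induce isomorphisms
\begin{equation*}
I \xrightarrow{\ \cong\ } \bigoplus_{p \geq 1} C_H^{(p)}(A)^{C_p}[c], \qquad \bigoplus_{p \geq 1} C_H^{(p)}(A)_{C_p}[c] \xrightarrow{\ \cong\ } K,
\end{equation*}
under which $N$ becomes $\Nm$.
\end{lem}

\begin{proof}
During one full turn under $t$, a word of weight $p$ ends in a $\xi$ exactly $p$ times, and each of these rotations is carried to the next by $\rho$. So a $t$-invariant series is determined by its words ending in a $\xi$, and these are subject only to $\rho$-invariance. Likewise, every word can be rotated to end in a $\xi$, uniquely up to a power of $\rho$. Finally, $\pi N = 1 + \rho + \ldots + \rho^{p-1}$ on cochains.
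\end{proof}

The differential that comes from the $p$-th tensor power of the bar resolution is
\begin{equation} \label{Hoch_diff}
d \, = \, \sum_{k=1}^p (-1)^{n_1 + \ldots + n_{k-1}} d_k.
\end{equation}
Here $d_k$ is the classical Hochschild differential in the $k$-th group of arguments. In its first term, the first argument of the group multiplies output $k-1$ (mod $p$) from the left. In its last term, the last argument multiplies output $k$ from the right. (For the opposite twist, reverse the order of the $p$ factors. The other usual sign conventions rescale a cochain by a sign depending on its total number of inputs, which commutes with $C_p$.)

Let $\mu = -\sum_{i,j} x^i x^j \xi(e_i e_j)$, and define $Q \in I$, of degree $-1$, by $\widehat{Q} = N\mu$.

\begin{lem} \label{diff}
Let $\phi$ be a cochain, and let $G \in \frg$ satisfy $\pi\widehat{G} = \phi$. Then
\begin{equation} \label{d_formula}
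d\phi \, = \, Q'\phi - (-1)^{|G|} \, G'\mu \, = \, \pi \widehat{[Q,G]}.
\end{equation}
\end{lem}

\begin{proof}
The second equality is \eqref{commutator} followed by $\pi$, since $\pi\widehat{Q} = \mu$. For the first, sort the three rotations of $\mu$ by last letters to find
\begin{equation*}
\sum_l Q(x^l)\, \xi_l \, = \, -\sum_{i,j} x^i x^j \xi(e_i e_j), \qquad Q(\xi(b)) \, = \, \sum_i \bigl( \xi(e_i b)\, x^i - x^i \xi(b e_i) \bigr).
\end{equation*}
Let $\phi$ have $n_k$ inputs in the $k$-th group and $n$ inputs in all. Applying $Q$ to the $r$-th letter of the $k$-th group multiplies arguments $r$ and $r+1$ of that group, with sign $(-1)^{n_1 + \ldots + n_{k-1} + r}$. Applying $Q$ to the $k$-th $\xi$, for $k < p$, gives the first term of $d_{k+1}$ with sign $(-1)^{n_1 + \ldots + n_k}$, and the last term of $d_k$ with sign $(-1)^{n_1 + \ldots + n_k + 1}$. So $Q'\phi$ consists of all the terms of \eqref{Hoch_diff} except the two that multiply output $p$. As $\phi = \sum_i G(x^i)\xi_i$ and $|G| = 1-n$, these two terms are
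\begin{equation*}
\sum_{i,j} \bigl( x^i G(x^j) + (-1)^{n+1} G(x^i)\, x^j \bigr) \xi(e_i e_j) \, = \, -(-1)^{|G|} \, G'\mu. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{identities} and Lemma \ref{formal}, $I$ and $K$ are graded Lie algebras and $N$ is a map of Lie algebras. By Lemma \ref{dictionary}, these are the spaces and the map in the theorem. Both brackets have weight $-1$, by Lemma \ref{hat}.

Taking $G \in I$ in \eqref{d_formula} shows that $d = [Q,-]$ on $I$. For $K$, take instead $\widehat{G} = \phi$. Then $G$ kills every $\xi_i$, so that by (b) and (a),
\begin{equation*}
G'\mu \, = \, G\mu \, \equiv \, \langle G,Q \rangle \, = \, -(-1)^{|G|} \langle Q,G \rangle \, \equiv \, -(-1)^{|G|} Q''\phi.
\end{equation*}
Hence $d\phi \equiv Q'\phi + Q''\phi = Q\phi$, which means that $d = [\mu,-]$ on $K$. Thus both differentials are inner derivations, and $N$ intertwines them because it sends $\mu$ to $Q$.
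\end{proof}

\begin{rem}
Each term of either bracket deletes a letter $x^i$ from one word and the letter $\xi_i$ from the other, and splices what is left. In other words, it feeds an output of one cochain into an input of the other. So these are the necklace brackets of \cite{Yeu22, KTV}, up to sign conventions. The proof shows in addition that $[I,I] \subset N(K)$ and that $\ker N$ is central in $K$.
\end{rem}

\begin{rem} \label{Ainf_rem}
Let $A$ be an $A_\infty$-algebra, and let the outputs of cochains lie in $A[-m]$. Choose a homogeneous basis, put $|x^i| = -|e_i| - 1$, $|\xi_i| = |e_i| - m$, $c = m+1$, and identify cochains with series by the Koszul rule. Let $\mu$ be the series of all the structure maps, and let $\widehat{Q} = N\mu$. The $A_\infty$-relations say that $Q^2(x^i) = 0$. The differential is now defined by \eqref{d_formula}: it inserts $\mu$ into an input, or an output into $\mu$. The proof of Theorem \ref{main} applies verbatim, with the shift $[m+1]$. To see that $d^2 = 0$, note that $\tau\omega = -\omega$ gives $F(\sum_i [x^i,\xi_i]) = (1-t)\widehat{F}$. So $I$ is the annihilator of $\sum_i [x^i,\xi_i]$, and therefore contains the derivation $Q^2$. As $\pi\widehat{Q^2} = 0$, Lemma \ref{dictionary} gives $Q^2 = 0$.

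For an $A_\infty$-category, choose a basis of each morphism space and regard $x^i$ and $\xi_i$ as opposite arrows between the two objects. Words become paths, shapes also record the objects visited, derivations are required to preserve endpoints, and $T_+$ is restricted to closed paths. With these readings, the proofs are unchanged.
\end{rem}

\section{Ribbon dioperads} \label{diop_sec}

We work in a cocomplete symmetric monoidal additive category, with $\otimes$ cocontinuous in each variable, in which the limits below exist. We write maps using elements, leaving all Koszul signs to the symmetry. Lemma \ref{formal} holds in this setting with the same proof.

A \emph{corolla} is a finite cyclically ordered set of legs, each an input or an output, with the gaps between legs colored by a set $\scO$. A corolla without legs has one gap. A \emph{ribbon dioperad} $\cP$ gives an object $\cP(C)$ for each corolla, functorially in isomorphisms. It also gives natural gluing maps $a \gl{i}{j} b$, defined when $i$ is an input of the corolla of $a$, $j$ is an output of the corolla of $b$, and the adjacent colors match. The two ways of gluing three corollas along two edges are required to agree.

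Take $\colim \cP$ and $\lim \cP$ over the groupoid of corollas, separately for each number of inputs and of outputs. They carry the products
\begin{equation*}
a \circ b \, = \, \sum_{i,j} a \gl{i}{j} b, \qquad (F \circ G)(C) \, = \, \sum F(C_1) \gl{i}{j} G(C_2),
\end{equation*}
where the second sum is over the ways of cutting $C$ into $C_1$ and $C_2$. For $a \in \cP(C)$, the norm is $\Nm(a)(C') = \sum_{\psi : C \cong C'} \psi_* a$.

\begin{thm}[{\cite[\S 4]{Yeu22}}]
The commutator of $\circ$ is a Lie bracket on both $\colim \cP$ and $\lim \cP$, and $\Nm$ is a map of Lie algebras.
\end{thm}

\begin{proof}
Gluing neither creates nor loses colors. So each identity to be checked involves finitely many colors, and we may assume that $\scO$ is finite. Let $a \sgl{i}{j} b$ be $a \gl{i}{j} b$ or $-b \gl{j}{i} a$, whichever is defined, and zero if neither is.

A corolla with a chosen leg, its \emph{root} $0$, has no nontrivial automorphisms. Let $\frg$ be the sum of the objects $\cP(C)$ over isomorphism classes of rooted corollas. Let $t$ move the root to the next leg, and put $I = \ker(1-t)$ and $K = \colim \cP$. For $F \in \frg$, and for $a$ in $\frg$ or $K$, put $F \cdot a = \sum_j F \sgl{0}{j} a$. Here $j$ runs over all the legs of $a$, except that a root of $a$ is left out and remains the root. By the dioperad axiom,
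\begin{equation*}
F \cdot (G \cdot a) - (F \cdot G) \cdot a \, = \, \sum_{j \neq k} F \sgl{0}{j} (G \sgl{0}{k} a),
\end{equation*}
where $j,k$ are such legs of $a$, and the right hand side is symmetric in $F$ and $G$. This is Gerstenhaber's argument \cite{Ger63}. It makes $\frg$ a Lie algebra under $[F,G] = F \cdot G - G \cdot F$, and $K$ a $\frg$-module.

Let $Na \in I$ be the sum of all the ways of rooting $a$, and let $\langle F,G \rangle = F \sgl{0}{0} G \in K$. Conditions (a) and (b) of Lemma \ref{formal} hold by definition. For (c), let $F,G \in I$, with $G$ having $n$ legs. The terms of $N\langle F,G \rangle$ whose root lies on $G$ add up to $\sum_{k=1}^{n-1} F \sgl{0}{n-k} t^k G = F \cdot G$. By (a), the others add up to $-G \cdot F$. So the lemma applies, and its bracket on $K$ is $\sum_{i,j} a \sgl{i}{j} b = a \circ b - b \circ a$.

Finally, $\lim \cP = I \oplus Z$, where $Z$ is the central summand given by the corollas without legs. Sorting the cuts of a rooted corolla by the side that contains the root shows that the $I$-component of $F \circ G - G \circ F$ is $[F,G]$. Its $Z$-component is that of $\langle F,G \rangle$. The norm is $N$ together with the identity of $Z$, so it preserves brackets. Only the $Z$-component of the Jacobi identity is left. It involves an element $F$ with two legs and elements $G,H$ with one leg each, and reads $H \sgl{0}{0} (G \sgl{0}{1} F) = G \sgl{0}{0} (H \sgl{0}{1} F)$. This holds by the dioperad axiom, because $tF = F$.
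\end{proof}

\end{document}
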